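\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathscr D}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Cc}{\mathcal C}
\newcommand{\bp}{\mathbf p}
\newcommand{\bk}{\mathbf k}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Primarity in mixed norm Hardy and BMO spaces]
{Primarity and its failure in mixed norm Hardy and BMO spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
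Lechner proved that the $\ell^r$-sums of the finite dimensional mixed norm Hardy spaces
$H^p_n(H^q_n)$, and those of their duals, are primary. We extend this theorem to any number of
parameters, and we decide the corresponding question for the spaces $H^p(H^q)$ themselves, for all
$1\le p,q<\infty$. The dual of $H^p(H^q)$ is always primary, whereas $H^p(H^q)$ is primary if and
only if $p=1$ or $q>1$. For $1<p<\infty$, the algebra of operators on $H^p(H^1)$ has exactly two
maximal ideals.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\noindent
For $k\in\N_0$, write $\D_k$ for the set of dyadic subintervals of $[0,1)$ of length $2^{-k}$. The
Haar function $h_I$ equals $1$ on the left half of $I$, $-1$ on the right half, and $0$ elsewhere.
Let $V$ be the linear span of the Haar functions, and let $r_k=\sum_{I\in\D_k}h_I$ be the Rademacher
functions. A \emph{step function} is a linear combination of indicators of dyadic intervals or
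boxes. Scalars are real, and operators are bounded and linear.

Let $d\in\N$ and $\bp=(p_1,\dots,p_d)\in[1,\infty)^d$. We write $\|\cdot\|_\bp$ for the norm of
$L^{p_1}(L^{p_2}(\cdots L^{p_d}))$, in which $x_d$ is integrated first, and $\bp'$ for the tuple of
conjugate exponents. Every $f\in V^{\otimes d}$ has a unique expansion
\[
  f=\sum_{\bk\in\N_0^d}f_\bk r_\bk,\qquad r_\bk=r_{k_1}\otimes\dots\otimes r_{k_d},
\]
where $f_\bk$ is constant on the boxes in $\D_{k_1}\times\dots\times\D_{k_d}$. We call $\bk$ the
\emph{level} of these boxes and of the Haar functions supported on them. The \emph{mixed norm Hardy
space} $H^\bp$ is the completion of $V^{\otimes d}$ with respect to
\[
  \|f\|=\|Sf\|_\bp,\qquad Sf=\Big(\sum_\bk f_\bk^2\Big)^{1/2}.
\]
Its subspace $H^\bp_n$ is spanned by the levels in $\{0,\dots,n\}^d$. For $\bp=(p,q)$ these are the
spaces $H^p(H^q)$ and $H^p_n(H^q_n)$ of~\cite{L}. The non-reflexive duals are the mixed norm BMO
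spaces; for instance, $H^p(H^1)^*$ is denoted $H^{p'}(\mathrm{BMO})$. We use three elementary facts.
\begin{itemize}
\item The tensor product Haar system is a $1$-unconditional basis of $H^\bp$.
\item The pairing $\langle f,g\rangle=\int fg$ satisfies $|\langle f,g\rangle|\le\int Sf\,Sg$. Hence
  $g\in V^{\otimes d}$ has norm $\|g\|_*\le\|Sg\|_{\bp'}$ in $(H^\bp)^*$. We identify $(H_n^\bp)^*$
  with the vector space $H^\bp_n$ under the norm $\|\cdot\|_*$.
\item Let $\rho=\max(2,p_1,\dots,p_d)$. By Minkowski's inequality, functions $f_i$ with pairwise
  disjoint Haar supports satisfy
  \begin{equation}\label{eq:lower}
    \Big(\sum_i\|f_i\|^\rho\Big)^{1/\rho}\le\Big\|\sum_if_i\Big\|.
  \end{equation}
\end{itemize}

A Banach space $X$ is \emph{primary} if in each decomposition $X=Y_1\oplus Y_2$ one summand is
isomorphic to $X$. We write $X\prec_CY$ if there are operators $B:X\to Y$ and $A:Y\to X$ with
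$AB=\Id$ and $\|A\|\|B\|\le C$, and $X\prec Y$ if this holds for some $C$. By Pe{\l}czy\'nski's
decomposition method, $X\prec Y\prec X$ implies $X\simeq Y$, provided that $(\sum X)_r\prec X$ for
some $1\le r\le\infty$. The following property goes back to Enflo and Maurey; see the account
in~\cite{LMMS}.

\begin{dfn}
  A Banach space $X$ has \emph{scalar compressions with constant $C$} if for every operator $T$ on
  $X$ and every $\eps>0$ there are a scalar $\lambda$ and operators $A,B$ on $X$ with
  \[
    AB=\Id,\qquad\|A\|\|B\|\le C,\qquad\|ATB-\lambda\Id\|\le\eps .
  \]
\end{dfn}

One of $|\lambda|$ and $|1-\lambda|$ is at least $1/2$. For each $\eta>0$, a Neumann series therefore
gives a commutative diagram
\begin{equation}\label{eq:diagram}
  \vcenter{\xymatrix{X\ar[r]^{\Id}\ar[d]_{B}&X\\X\ar[r]_{H}&X\ar[u]_{A'}}}
  \qquad H=T\ \text{ or }\ H=\Id-T,\qquad\|A'\|\|B\|\le2C+\eta .
\end{equation}
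If also $(\sum X)_r\prec X$ for some $r$, then $X$ is primary. Composing the maps involved gives the
following transfer principle:
\begin{equation}\label{eq:transfer}
  \parbox{0.82\textwidth}{if $X\prec_CY\prec_1X$ and $Y$ has scalar compressions with constant $1$,
  then $X$ has scalar compressions with constant $C$.}
\end{equation}

\section{Main results}\label{sec:results}

\noindent
The three theorems below are proved in Section~\ref{sec:proofs}. The main theorem of~\cite{L}
establishes~\eqref{eq:diagram} with constant $2+\eta$ for the sums of the bi-parameter spaces
$H^p_n(H^q_n)$ and of their duals. Our first result contains it and allows any number of parameters.

\begin{thm}\label{thm:sums}
  Let $d\in\N$, $\bp\in[1,\infty)^d$ and $1\le r\le\infty$. The spaces $\big(\sum_nH^\bp_n\big)_r$
  and $\big(\sum_n(H^\bp_n)^*\big)_r$ have scalar compressions with constant $1$. In particular, they
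  satisfy~\eqref{eq:diagram} with constant $2+\eta$ and are primary.
\end{thm}

The operator $T=\Id/2$ shows that $2$ is optimal. Our principal result replaces the sums by the
bi-parameter spaces themselves and gives a complete answer.

\begin{thm}\label{thm:two}
  Let $1\le p,q<\infty$.
  \begin{enumerate}[(i)]
  \item If $p=1$ or $q>1$, then $H^p(H^q)$ has scalar compressions and is primary.
  \item If $p>1$, then $H^p(H^1)$ is not primary. It admits a contractive projection $\Cc$ such that
    the identity factors through neither $\Cc$ nor $\Id-\Cc$. Its algebra of operators has exactly
    two maximal ideals.
  \item The dual $H^p(H^q)^*$ always has scalar compressions and is primary. If $\min(p,q)=1$, the
    constant is $1$, so that~\eqref{eq:diagram} holds with constant $2+\eta$.
  \end{enumerate}
\end{thm}

The positive assertions are special cases of the next theorem, which covers dyadic product $H^1$ and
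product BMO in any number of parameters.

\begin{thm}\label{thm:many}
  Let $\bp\in[1,\infty)^d$.
  \begin{enumerate}[(i)]
  \item If $\{t:p_t=1\}=\{1,\dots,s\}$ for some $0\le s\le d$, then $H^\bp$ and $(H^\bp)^*$ have
    scalar compressions, with a constant depending only on $\bp$, and are primary.
  \item If $p_1=1$, or if $d\geq 2$ and $p_2=1$, then $(H^\bp)^*$ has scalar compressions with
    constant $1$ and is primary.
  \end{enumerate}
\end{thm}

For $d\ge3$ we do not decide the cases left out of Theorem~\ref{thm:many}. Besides~\cite{L}, the
closest earlier results are the following; see also the catalogue in~\cite{AK}.
\begin{itemize}
\item Primarity was proved for $H^p(H^q)$, $1<p,q<\infty$, by Capon~\cite{Cap}, for $H^1(H^1)$ by
  M\"uller~\cite{Mu}, and for $H^1(H^1)^*$ by Lechner and M\"uller~\cite{LM}. For $H^1(H^q)^*$ it can
  also be deduced from the case $r=\infty$ of~\cite{L}, using an argument of
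  Wojtaszczyk~\cite{Wo}.
\item Laustsen, Lechner and M\"uller~\cite{LLM} showed that the identity of $H^p(H^q)$ factors
  through every operator with large diagonal, for all $1\le p,q<\infty$. By
  Theorem~\ref{thm:two}(ii), the dichotomy~\eqref{eq:diagram} can nevertheless fail.
\item Lechner, Motakis, M\"uller and Schlumprecht~\cite{LMMS} reduced bi-parameter Haar multipliers
  to operators $\lambda\Cc+\mu(\Id-\Cc)$, where $\Cc$ is Capon's triangular projection. When $\Cc$ is
  bounded, their result does not decide whether the identity factors through $\Cc$ or $\Id-\Cc$.
  Theorem~\ref{thm:two} settles this for $H^p(H^q)$.
\item The Bochner spaces $L^1(L^p)$ and $L^p(L^1)$, $1<p<\infty$, are primary by~\cite{LMMS1}
  and~\cite{AA}, respectively. Thus $H^p(H^1)$ behaves differently from $L^p(L^1)$.
\end{itemize}

We split $H^\bp$ into \emph{cones} according to the order of $k_1,\dots,k_d$. The proofs have three
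parts.
\begin{itemize}
\item Each cone and its dual have scalar compressions (Section~\ref{sec:cones}).
\item For $p>1$, neither cone of $H^p(H^1)$ contains a complemented copy of the whole space
  (Section~\ref{sec:negative}).
\item In the positive cases, we place the space, its dual, or its finite dimensional pieces inside a
  cone or the dual of a cone (Section~\ref{sec:proofs}).
\end{itemize}

\section{Operators on cones}\label{sec:cones}

\noindent
For a permutation $\pi$ of $\{1,\dots,d\}$, the \emph{cone} $H^\bp_\pi$ is the closed span in $H^\bp$
of the levels with $k_{\pi(1)}\le\dots\le k_{\pi(d)}$. Let $\Cc_\pi$ be the basis projection onto
it. In this section we show that operators on a cone, or on its dual, compress to scalars.

The embeddings we use are tensor products of faithful Haar systems, written in terms of Walsh
functions. These systems and the iterated limit defining $\lambda$ appear for bi-parameter
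multipliers in~\cite{LMMS}. Variance estimates for random signs are used in a similar way
in~\cite{L2,Sp}.

\subsection{Sign systems}
Let $\Xi_k$ be the set of functions $\sum_{I\in\D_k}\pm h_I$, and put $\Xi=\bigcup_k\Xi_k$. A
\emph{sign system} $\xi$ consists of functions $\xi^t_j\in\Xi_{m^t_j}$, $1\le t\le d$, $j\in\N_0$,
where $m^t_0<m^t_1<\cdots$ for each $t$. An example is the \emph{shift} by $(s_1,\dots,s_d)$, given
by $\xi_j^t=r_{j+s_t}$.

For finite $a\subset\N_0$ put $w_a=\prod_{j\in a}r_j$ and $\xi^t_a=\prod_{j\in a}\xi^t_j$. For a
tuple $\ba=(a_1,\dots,a_d)$ of non-empty finite sets put $w_\ba=\bigotimes_tw_{a_t}$ and
$\xi_\ba=\bigotimes_t\xi^t_{a_t}$. The $w_\ba$ form an orthonormal basis of $V^{\otimes d}$, and
$w_\ba$ has level $(\max a_t)_t$. Define $B_\xi w_\ba=\xi_\ba$, and let $A_\xi$ be the transpose of
$B_\xi$ on $V^{\otimes d}$.

\begin{lem}\label{lem:system}
  We have $A_\xi B_\xi=\Id$, and both maps are contractions for $\|\cdot\|$ and for $\|\cdot\|_*$.
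\end{lem}

\begin{proof}
  For each $t$, the $\xi^t_j$ are independent symmetric signs. Hence $\xi^t_j=r_j\circ\Phi_t$ for a
  measure preserving map $\Phi_t$, and $B_\xi f=f\circ\Phi$ with
  $\Phi=\Phi_1\times\dots\times\Phi_d$. This gives $A_\xi B_\xi=\Id$. Since $B_\xi$ maps level $\bk$
  into level $\mathbf m(\bk)=(m^t_{k_t})_t$, it also gives $S(B_\xi f)=(Sf)\circ\Phi$.

  Write $B_\xi r_\bk=\theta_\bk r_{\mathbf m(\bk)}$, where $|\theta_\bk|=1$. Then
  $(A_\xi f)_\bk\circ\Phi$ is the conditional expectation of $\theta_\bk f_{\mathbf m(\bk)}$ given
  the $\xi^t_j$ with $j<k_t$. The remaining $\xi^t_j$ are jointly independent of the boxes of level
  $\mathbf m(\bk)$, so we may instead condition on the $\sigma$-algebra $\mathcal G$ generated by all
  the $\xi^t_j$. Consequently
  \begin{equation}\label{eq:pointwise}
    S(A_\xi f)\circ\Phi\le\E(Sf\mid\mathcal G).
  \end{equation}
  As $\mathcal G$ is a product $\sigma$-algebra, this conditional expectation is contractive for
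  $\|\cdot\|_\bp$. The assertion for $\|\cdot\|_*$ follows by transposition.
\end{proof}

From now on, $J_n=[2^{-n},2^{1-n})$ for $n\in\N$.

\begin{lem}\label{lem:self}
  If $X$ is $H^\bp$ or $H^\bp_\pi$, then $(\sum X)_{p_1}\prec_1X$ and $(\sum X^*)_{p_1'}\prec_1X^*$.
\end{lem}

\begin{proof}
  The Haar functions of $X$ supported in the cube $J_n^d$ span an isometric copy of $X$, because
  rescaling raises every $k_t$ by $n$. These copies form an $\ell^{p_1}$-sum, which is the range of a
  basis projection. The second assertion follows by duality.
\end{proof}

\subsection{Limits along random signs}
Call a subset of $\Xi$ \emph{large} if the proportion of $\Xi_k$ that it contains tends to $1$ as
$k\to\infty$. The large sets form a filter. We fix an ultrafilter containing it and write
$\lim_\zeta$ for limits along this ultrafilter. If $\phi$ is a step function, then $\phi\zeta\in V$
for all $\zeta\in\Xi$ of sufficiently high level.

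A bilinear form $\beta$ on $V^{\otimes d}$ is \emph{$\bp$-bounded} with constant $c$ if
$|\beta(f,g)|\le c\|Sf\|_\bp\|Sg\|_{\bp'}$.

\begin{lem}\label{lem:limits}
  Let $1\le p<\infty$, let $\beta$ be a $p$-bounded form on $V$ with constant $c$, let $f,g\in V$,
  and let $\phi,\psi$ be step functions.
  \begin{enumerate}[(i)]
  \item $\lim_\zeta\beta(\phi\zeta,g)=\lim_\zeta\beta(f,\psi\zeta)=0$.
  \item $\lim_\zeta\beta(\phi\zeta,\psi\zeta)=\lim_\zeta\beta(\phi\psi\zeta,\zeta)$, and this number
    has modulus at most $c\|\phi\psi\|_1$.
  \item If $\mu$ is a $\|\cdot\|_1$-bounded functional on the step functions, then
    $\lim_\zeta\mu(\phi\zeta)=0$.
  \end{enumerate}
\end{lem}

\begin{proof}
  We may assume $|\phi|,|\psi|\le1$. If $\zeta_1,\dots,\zeta_N$ have distinct high levels, then the
  square function and the $L^2$-norm of $\sum_i\pm\phi\zeta_i$ are at most $\sqrt N$. So for each
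  $\eps>0$, only finitely many $\Xi_k$ contain a $\zeta$ with $|\beta(\phi\zeta,g)|>\eps$. The same
  argument proves the rest of~(i), and~(iii).

  For~(ii), let $k$ be large and put $c_{IJ}=\beta(\phi h_I,\psi h_J)$ for $I,J\in\D_k$. Testing
  $\beta$ on signed sums gives
  \[
    |c_{IJ}|\le c2^{-k},\qquad\sum_J|c_{IJ}|\le c2^{-k/p},\qquad\sum_I|c_{IJ}|\le c2^{-k/p'}.
  \]
  Since $\max(1/p,1/p')\ge1/2$, we get $\sum_{I,J}|c_{IJ}|\le c2^{k/2}$ and
  $\sum_{I,J}c_{IJ}^2\le c^22^{-k/2}$. For $\zeta$ uniformly distributed in $\Xi_k$, the variable
  $\beta(\phi\zeta,\psi\zeta)$ therefore has variance at most $2c^22^{-k/2}$. Its mean is
  $\sum_{I\in\D_k}(\phi\psi)|_I\,\beta(h_I,h_I)$, which depends only on $\phi\psi$ and has modulus at
  most $c\|\phi\psi\|_1$. Chebyshev's inequality completes the proof.
\end{proof}

\subsection{Reduction to a scalar}

\begin{pro}\label{pro:reduction}
  Let $\beta$ be a $\bp$-bounded form on $V^{\otimes d}$, let $\pi$ be a permutation, and let
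  $\eps>0$. There are a scalar $\lambda$, a sign system $\xi$ with
  $B_\xi(H^\bp_\pi)\subset H^\bp_\pi$, and an operator $U$ on $H^\bp_\pi$ such that
  $\|U-\lambda\Id\|\le\eps$ and
  \[
    \beta(B_\xi f,B_\xi g)=\langle Uf,g\rangle,\qquad f,g\in V^{\otimes d}\cap H^\bp_\pi .
  \]
\end{pro}

\begin{proof}
  The argument does not use the order of integration, so we write it for $\pi=\id$.

  \smallskip\noindent\textbf{Preparation.}
  Put $\beta_d(f_1,g_1;\dots;f_d,g_d)=\beta(\bigotimes_tf_t,\bigotimes_tg_t)$. For $m=d,\dots,1$ and
  step functions $\phi_t$ define
  \begin{multline*}
    \beta_{m-1}(f_1,g_1;\dots;f_{m-1},g_{m-1}\mid\phi_m,\dots,\phi_d)\\
    =\lim_\zeta\beta_m(f_1,g_1;\dots;f_{m-1},g_{m-1};\phi_m\zeta,\zeta\mid\phi_{m+1},\dots,\phi_d).
  \end{multline*}
  Mixed norms are multiplicative on elementary tensors. By Lemma~\ref{lem:limits}(ii) and induction,
  $\beta_m$ is multilinear and
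  \[
    |\beta_m|\le c\prod_{t\le m}\|Sf_t\|_{p_t}\|Sg_t\|_{p_t'}\prod_{t>m}\|\phi_t\|_1 .
  \]
  Put $\lambda=\beta_0(1,\dots,1)$.

  We choose $\xi^t_j$ at stage $dj+t$. At stage $\tau\ge0$ let $F_t=\{j\in\N_0:dj+t\le\tau\}$.
  Consider tuples $\ba,\bb$ with $w_\ba,w_\bb\in H^\bp_\id$. Since $d\max a_t+t$ is strictly
  increasing in $t$, the indices $t$ with $a_t\subset F_t$ form an initial segment $\{1,\dots,m\}$.
  If $a_t\setminus F_t=b_t\setminus F_t$ for all $t$, put
  \begin{equation}\label{eq:matrix}
    M_\tau(\ba,\bb)=\beta_m\big(\xi^1_{a_1},\xi^1_{b_1};\dots;\xi^m_{a_m},\xi^m_{b_m}\mid
    \xi^{m+1}_{a_{m+1}\triangle b_{m+1}},\dots,\xi^d_{a_d\triangle b_d}\big).
  \end{equation}
  Otherwise put $M_\tau(\ba,\bb)=0$. These numbers involve only the functions chosen up to stage
  $\tau$. We have $M_0(\ba,\bb)=\lambda\delta_{\ba\bb}$, and
  $M_\tau(\ba,\bb)=\beta(\xi_\ba,\xi_\bb)$ once $\tau$ is large in terms of $\ba,\bb$.

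  \smallskip\noindent\textbf{The matrices $M_\tau$ define operators.}
  For $a,b\subset F_t$ consider the following maps in the variable $x_t$:
  \[
    f\mapsto w_b\int w_af\dif x_t\quad(a,b\ne\emptyset),
    \qquad\qquad f\mapsto w_b\,\E^{F_t}(w_aQf).
  \]
  Here $Q$ deletes the levels with $k_t\in F_t$, and $\E^{F_t}$ averages over all changes of the
  signs $r_j(x_t)$, $j\in F_t$. In both cases the square function of the image is dominated by the
  corresponding average of $Sf$, so both maps are contractions on $H^\bp$. The first sends $w_a$ to
  $w_b$. The second sends $w_{a\cup e}$ to $w_{b\cup e}$ for every non-empty finite
  $e\subset\N_0\setminus F_t$. They annihilate all other Walsh functions.

  Choose $0\le m\le d$. Compose maps of the first kind in the variables $t\le m$ with maps of the
  second kind in the variables $t>m$, and then apply $\Cc_\id$. The finitely many operators obtained
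  in this way span a space $\mathcal E_\tau$ of operators on $H^\bp_\id$ which does not depend on
  $\xi$. The value~\eqref{eq:matrix} depends on $\ba,\bb$ only through $m$ and the sets
  $a_t\cap F_t$, $b_t\cap F_t$. Taking these values as coefficients, we get
  $U_\tau\in\mathcal E_\tau$ with $\langle U_\tau w_\ba,w_\bb\rangle=M_\tau(\ba,\bb)$.

  \smallskip\noindent\textbf{Inductive construction.}
  Let $\tau=dj+t$ and suppose that all earlier choices have been made. Regard $M_\tau$ as a function
  of $\zeta=\xi^t_j$. We claim that
  \begin{equation}\label{eq:step}
    \lim_\zeta M_\tau(\ba,\bb)=M_{\tau-1}(\ba,\bb).
  \end{equation}
  If $a_u\setminus F_u\ne b_u\setminus F_u$ for some $u$ at stage $\tau$, both sides vanish.
  Otherwise let $m$ be as in~\eqref{eq:matrix}. There are three cases.
  \begin{itemize}
  \item Suppose that $j\notin a_t\cup b_t$, or that $j\in a_t\cap b_t$ and $t>m$. Then $M_\tau$ and
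    $M_{\tau-1}$ are given by the same expression.
  \item Suppose that $j\in a_t\triangle b_t$. Then $M_{\tau-1}(\ba,\bb)=0$. The limit vanishes by
    Lemma~\ref{lem:limits}(i) if $t\le m$, and by Lemma~\ref{lem:limits}(iii) if $t>m$.
  \item Suppose that $j\in a_t\cap b_t$ and $t\le m$. Then $j=\max a_t=\max b_t$ and $t=m$, and the
    initial segment at stage $\tau-1$ has length $m-1$. Now~\eqref{eq:step} follows from
    Lemma~\ref{lem:limits}(ii) and the definition of $\beta_{m-1}$.
  \end{itemize}
  On the finite dimensional space $\mathcal E_\tau+\mathcal E_{\tau-1}$, entrywise convergence is
  norm convergence. So we can choose $\xi_j^t$, of higher level than all previous choices, with
  $\|U_\tau-U_{\tau-1}\|\le\eps2^{-\tau}$. The operator $U=\lim_\tau U_\tau$ has the required
  properties. Since the levels increase with the stage, $B_\xi$ preserves the cone.
\end{proof}

\subsection{Passing to the dual}
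The next lemma uses almost disjoint sets as in Whitley's proof of Phillips' theorem~\cite{Wh}.

\begin{lem}\label{lem:normal}
  Let $Y$ have a $1$-unconditional finite dimensional decomposition, with projections $P_M$ onto
  sets $M$ of coordinates. Assume~\eqref{eq:lower} for disjointly supported vectors and some
  $\rho<\infty$. For every operator $T$ on $Y^*$ there is an infinite set $M$ such that $TP_M^*$ is
  weak$^*$ continuous.
\end{lem}

\begin{proof}
  Let $y\in Y$, and let $y_n\in P_{\{n\}}Y$ represent the functional
  $g\mapsto\langle y,TP_{\{n\}}^*g\rangle$. The partial sums of $\sum_ny_n$ are bounded, so
  by~\eqref{eq:lower} they converge to some $\tilde y\in Y$. The functional
  $\psi_y(g)=\langle y,Tg\rangle-\langle\tilde y,g\rangle$ vanishes on finitely supported $g$.

  Let $(M_\gamma)$ be an uncountable family of infinite sets with pairwise finite intersections. Any
  $N$ of them become disjoint after removing finitely many points, which does not change
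  $\psi_yP^*_{M_\gamma}$. By the dual of~\eqref{eq:lower}, the sum of the corresponding $N$ norms
  $\|\psi_yP^*_{M_\gamma}\|$ is at most $\|\psi_y\|N^{1-1/\rho}$. Hence $\psi_yP^*_{M_\gamma}=0$ for
  all but countably many $\gamma$. Since $Y$ is separable and $y\mapsto\psi_y$ is continuous, one
  $\gamma$ works for every $y$.
\end{proof}

\begin{thm}\label{thm:cone}
  For all $\bp$ and $\pi$, the spaces $H^\bp_\pi$ and $(H^\bp_\pi)^*$ have scalar compressions with
  constant $1$.
\end{thm}

\begin{proof}
  Given $T$ on $H^\bp_\pi$, apply Proposition~\ref{pro:reduction} to
  $\beta(f,g)=\langle T\Cc_\pi f,g\rangle$. The restrictions $A$ of $\Cc_\pi A_\xi$ and $B$ of
  $B_\xi$ to the cone are contractions with $AB=\Id$ and $ATB=U$.

  Given $T$ on $(H^\bp_\pi)^*$, decompose $H^\bp_\pi$ according to the value of $k_{\pi(d)}$. The
  pieces are finite dimensional, so Lemma~\ref{lem:normal} yields a set $M=\{m_0<m_1<\cdots\}$. Put
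  $\xi^{\pi(d)}_j=r_{m_j}$, put $\xi^t_j=r_j$ for $t\ne\pi(d)$, and define $A,B$ as before. Then $B$
  preserves the cone, $AB=\Id$ and $A=AP_M$. Therefore $B^*TA^*$ is the adjoint of an operator on
  $H^\bp_\pi$. Apply the first part to that operator and take adjoints.
\end{proof}

\section{The two cones of $H^p(H^1)$}\label{sec:negative}

\noindent
Throughout this section, $1<p<\infty$ and $Z=H^p(H^1)$. The variables are $(x,y)$, the levels are
$(k,l)$, and $\|\cdot\|_{p,1}$ is the norm of $L^p(L^1)$. Let $Z_+$ and $Z_-$ be the cones
$\{k\le l\}$ and $\{k\ge l\}$. We prove that $Z\not\prec Z_-$ and $Z\not\prec Z_+$.

In each case, a complemented embedding would send copies of a dyadic tree of height $n$ to
arbitrarily high levels, where they can be multiplied by step functions. We construct step functions
that retain half of the trace and have bounded overlap within each generation of the tree. This
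leads to $n\lesssim\sqrt n$. The idea of exploiting this gap, which reflects the failure of Stein's
inequality in $L^1(\ell^2)$, comes from Bourgain's proof that $H^1$ in one and in two variables are
not isomorphic~\cite{B1}.

Below, $A$ and $B$ are operators on $Z$. The constants implicit in $\lesssim$ depend only on $p$,
$\|A\|$ and $\|B\|$. We write $Q_K$ for the basis projection onto the levels with $k\ge K$.

\subsection{Square function estimates}
A step function $\phi$ is \emph{admissible} for $f\in Z$ if it is constant on every rectangle in the
Haar support of $f$. In that case $\phi f\in Z$ and $S(\phi f)=|\phi|Sf$. The admissible functions
form an algebra containing the constants.

\begin{lem}\label{lem:khintchine}
  Let $(e_\alpha)$ and $(g_\alpha)$ be finite families in $V\otimes V$, each with pairwise disjoint
  Haar supports, and let $f_\alpha\in Z$. Then
  \begin{align}
    \Big\|\Big(\sum_\alpha(SBe_\alpha)^2\Big)^{1/2}\Big\|_{p,1}
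    &\lesssim\Big\|\sum_\alpha e_\alpha\Big\|,\label{eq:B}\\
    \Big|\sum_\alpha\langle Af_\alpha,g_\alpha\rangle\Big|
    &\lesssim\Big\|\sum_\alpha g_\alpha\Big\|_*\,
    \Big\|\Big(\sum_\alpha(Sf_\alpha)^2\Big)^{1/2}\Big\|_{p,1}.\label{eq:A}
  \end{align}
\end{lem}

\begin{proof}
  Let $\theta_\alpha$ be independent random signs and $F=\sum\theta_\alpha f_\alpha$. Minkowski's
  inequality gives
  \[
    \|\E SF\|_{p,1}\le\E\|F\|\le\|(\E(SF)^p)^{1/p}\|_{p,1}.
  \]
  By the Kahane--Khintchine inequality in $\ell^2$, both outer terms are comparable to
  $\|(\sum(Sf_\alpha)^2)^{1/2}\|_{p,1}$. Taking $f_\alpha=Be_\alpha$ and using unconditionality
  proves~\eqref{eq:B}. For~\eqref{eq:A}, write the sum as
  $\E\langle AF,\sum\theta_\alpha g_\alpha\rangle$.
\end{proof}

A finite collection $\mathscr E$ of dyadic intervals is \emph{thin} if it contains at most one
interval of each length. Split such a collection into its even and odd levels. Within either part,
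removing from $I$ all shorter intervals leaves a set of measure at least $\frac23|I|$, and these
sets are disjoint. Hence
\[
  \sum_{I\in\mathscr E}|c_I||I|\le3\int\max_{I\in\mathscr E}|c_I|\mathbf 1_I
\]
for all scalars $c_I$. Let $\Lambda_\nu$ be finitely many disjoint dyadic intervals, let
$\mathscr E_\nu$ be thin, and let $\zeta\in\Xi$. Applying the last inequality in one variable to the
Haar coefficients of $f\in Z$, and using $\iint Sf\le\|f\|$, we obtain
\begin{align}
  \Big\|\sum_\nu\sum_{I\in\mathscr E_\nu}h_I\otimes h_{\Lambda_\nu}\Big\|_*&\le3,\label{eq:thin1}\\
  \Big\|\sum_\nu\sum_{J\in\mathscr E_\nu}\zeta\otimes h_J\Big\|_*&\le3
  \qquad\text{if $\textstyle\bigcup\mathscr E_\nu\subset\Lambda_\nu$ for all $\nu$}.\label{eq:thin2}
\end{align}

Let $\mathscr T_n=\D_0\cup\dots\cup\D_{n-1}$. The following lemma supplies the upper bound for both
cones.

\begin{lem}\label{lem:tree}
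  For every $n$ there is $R_0=R_0(n,p)$ with the following property. Let $R\ge R_0$. For
  $1\le\nu\le R$ and $I\in\mathscr T_n$, let $u_{\nu,I}\in Z$, let $g_{\nu,I}\in V\otimes V$ have
  pairwise disjoint Haar supports, and let $\phi_{\nu,I}\ge0$ be step functions that are admissible
  for all the $u_{\nu',I'}$. Assume that
  \begin{enumerate}[(a)]
  \item $\|(\sum_I(Su_{\nu,I})^2)^{1/2}\|_{p,1}\le\Gamma/R$ for all $\nu$;
  \item $\|\sum_\nu\sum_{I\in\mathscr E_\nu}g_{\nu,I}\|_*\le3$ for all thin
    $\mathscr E_1,\dots,\mathscr E_R\subset\mathscr T_n$;
  \item $\sum_{I\in\D_j}\phi_{\nu,I}\le1$ for all $\nu$ and $j<n$.
  \end{enumerate}
  Then $\sum_{\nu,I}\langle A(\phi_{\nu,I}u_{\nu,I}),g_{\nu,I}\rangle\lesssim\Gamma$.
\end{lem}

\begin{proof}
  For thin $\mathscr E\subset\mathscr T_n$, define $\phi_{\nu,\mathscr E}$ as a product over $j<n$.
  The $j$th factor is $\phi_{\nu,I}$ if $\mathscr E\cap\D_j=\{I\}$, and it is
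  $1-\sum_{I\in\D_j}\phi_{\nu,I}$ if $\mathscr E\cap\D_j=\emptyset$. These functions are non-negative
  and admissible, and
  \[
    \sum_{\mathscr E}\phi_{\nu,\mathscr E}=1,\qquad
    \sum_{\mathscr E\ni I}\phi_{\nu,\mathscr E}=\phi_{\nu,I}.
  \]
  Let $D$ be the number of thin subsets of $\mathscr T_n$. Choose $\mathscr E_1,\dots,\mathscr E_R$
  independently and uniformly among them, and put
  \[
    s_\nu=\Big(\sum_I(Su_{\nu,I})^2\Big)^{1/2},\qquad
    Y_\nu(x)=D\int\phi_{\nu,\mathscr E_\nu}(x,y)s_\nu(x,y)\dif y .
  \]
  By~\eqref{eq:A} and~(b), the sum to be estimated equals
  \[
    \E\sum_\nu\sum_{I\in\mathscr E_\nu}
    \langle A(D\phi_{\nu,\mathscr E_\nu}u_{\nu,I}),g_{\nu,I}\rangle
    \lesssim\E\Big\|\sum_\nu Y_\nu\Big\|_p .
  \]
  We have $\E Y_\nu=\int s_\nu\dif y$, so $\|\sum_\nu\E Y_\nu\|_p\le\Gamma$. The $Y_\nu$ are
  independent and $\|Y_\nu\|_p\le D\Gamma/R$. Since $L^p$ has type $\min(p,2)$, symmetrization gives
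  \[
    \E\Big\|\sum_\nu(Y_\nu-\E Y_\nu)\Big\|_p\le C_pD\,\Gamma R^{1/\min(p,2)-1}.
  \]
  As $p>1$, this is at most $\Gamma$ when $R$ is large in terms of $n$ and $p$.
\end{proof}

\subsection{The cone $Z_-$}

\begin{pro}\label{pro:minus}
  $Z\not\prec Z_-$.
\end{pro}

\begin{proof}
  Otherwise there are operators $A,B$ on $Z$ with $AB=\Id$ and $B(Z)\subset Z_-$. Fix $n$. For
  $I\in\mathscr T_n$ and $m\in\N$ put
  \[
    g_{I,m}=h_I\otimes h_{J_m},\qquad e_{I,m}=g_{I,m}/|J_m|.
  \]
  Then $\langle e_{I,m},g_{I,m}\rangle=|I|$. Every finite sum $\sum_mg_{I,m}$ has dual norm at most
  $|I|^{1/p'}$, and $g_{I,m}\to0$ weak$^*$ as $m\to\infty$.

  \smallskip\noindent\textbf{Passing to limits.}
  For each $K$, the operator $(\Id-Q_K)B$ has finite rank. So if $K_m\to\infty$ slowly enough, the
  vectors $u_{I,m}=Q_{K_m}Be_{I,m}$ satisfy $\langle Au_{I,m},g_{I,m}\rangle\to|I|$. A step function
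  of $x$ alone is admissible for $u_{I,m}$ when $m$ is large. Put $s_{I,m}=Su_{I,m}$ and
  \[
    \sigma^L_{I,m}(x)=\int s_{I,m}\mathbf 1_{\{s_{I,m}>L\}}\dif y,\qquad L\in\N.
  \]
  After passing to a subsequence, $\sigma^L_{I,m}$ converges weakly in $L^p$ to some $\sigma^L_I$ for
  all $I$ and $L$, and
  \[
    \mu_I(\phi)=\lim_m\langle A(\phi u_{I,m}),g_{I,m}\rangle
  \]
  exists for every step function $\phi$ of $x$. Note that $\mu_I(1)=|I|$. As $L\to\infty$, the
  functions $\sigma_I^L$ decrease to some $\sigma_I\ge0$.

  \smallskip\noindent\textbf{Domination of $\mu_I$.}
  Let $(c_m)$ be finitely supported convex weights, carried by large indices. By~\eqref{eq:A}, and by
  splitting $s_{I,m}$ at height $L$,
  \[
    \Big|\sum_mc_m\langle A(\phi u_{I,m}),g_{I,m}\rangle\Big|
    \lesssim|I|^{1/p'}\Big(\Big\|\phi\sum_mc_m\sigma^L_{I,m}\Big\|_p
    +L\|\phi\|_\infty\|(c_m)\|_{\ell^2}\Big).
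  \]
  Apply Mazur's lemma in $L^p\oplus\ell^2$ to the pairs formed by $\sigma^L_{I,m}$ and the $m$th unit
  vector. It yields weights, carried by arbitrarily large indices, for which
  $\sum c_m\sigma^L_{I,m}\to\sigma^L_I$ in norm and $\|(c_m)\|_{\ell^2}\to0$. Letting $L\to\infty$
  afterwards, we get
  \begin{equation}\label{eq:dom}
    |\mu_I(\phi)|\lesssim|I|^{1/p'}\|\phi\sigma_I\|_p .
  \end{equation}

  \smallskip\noindent\textbf{Summing over a generation.}
  Fix $j<n$ and put $\sigma=\sum_{I\in\D_j}\sigma_I$. We claim that $\|\sigma\|_p\lesssim1$. Let
  $v\ge0$ be a bounded function of $x$ and let $\eps>0$. We have $|\{s_{I,m}>L\}|\lesssim1/L$
  uniformly in $m$. Going through $\D_j$ in some order, we can therefore choose first $L_I$ and then
  $m_I$ so that $E_I=\{s_{I,m_I}>L_I\}$ satisfies
  \[
    \iint_{E_I}v\,s_{I',m_{I'}}\le\eps\quad\text{for all earlier $I'$},\qquad
    \iint_{E_I}v\,s_{I,m_I}\ge\int v\sigma_I-\eps .
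  \]
  Removing from each $E_I$ all later sets makes them disjoint. Hence, by~\eqref{eq:B},
  \[
    \int v\sigma-4^j\eps\le\iint v\max_{I\in\D_j}s_{I,m_I}
    \lesssim\|v\|_{p'}\Big\|\sum_{I\in\D_j}e_{I,m_I}\Big\|=\|v\|_{p'} .
  \]
  This proves the claim.

  \smallskip\noindent\textbf{Conclusion.}
  For $\delta>0$ and $I\in\D_j$ let $G_I=\{\sigma_I>\delta\sigma\}$. Then
  $\sum_{I\in\D_j}\mathbf 1_{G_I}\le1/\delta$. Outside $G_I$ we have
  $\sigma_I^p\le(\delta\sigma)^{p-1}\sigma_I$, so H\"older's inequality gives
  \[
    \sum_{I\in\D_j}|I|^{1/p'}\|\mathbf 1_{G_I^c}\sigma_I\|_p
    \le\Big(\sum_{I\in\D_j}\int_{G_I^c}\sigma_I^p\Big)^{1/p}
    \le\delta^{1/p'}\|\sigma\|_p\lesssim\delta^{1/p'}.
  \]
  Let $\phi_I$ be the conditional expectation of $\mathbf 1_{G_I}$ on a common, sufficiently fine
  dyadic partition. By~\eqref{eq:dom} and dominated convergence, there is $\delta>0$, independent of
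  $j$ and $n$, for which
  \[
    \sum_{I\in\D_j}\phi_I\le1/\delta,\qquad
    \sum_{I\in\D_j}\mu_I(\phi_I)=1-\sum_{I\in\D_j}\mu_I(1-\phi_I)\ge\tfrac12 .
  \]
  Take $R\ge R_0$ and distinct large indices $m_1,\dots,m_R$. Apply Lemma~\ref{lem:tree} to
  $u_{I,m_\nu}/R$, $g_{I,m_\nu}$ and $\delta\phi_I$. Since
  $\|\sum_{I\in\mathscr T_n}e_{I,m}\|=\sqrt n$, hypothesis~(a) holds with $\Gamma\lesssim\sqrt n$
  by~\eqref{eq:B}. Hypothesis~(b) is~\eqref{eq:thin1}. Letting all $m_\nu\to\infty$ gives
  $\delta n/2\lesssim\sqrt n$, which is false for large $n$.
\end{proof}

\subsection{Bounded levels in the outer variable}
When $B$ maps into $Z_+$, the operator $(\Id-Q_K)B$ need not have finite rank. The following
substitute is uniform in $K$.

\begin{lem}\label{lem:bounded}
  Let $K,j\in\N$, and for each dyadic interval $I$ put
  \[
    t_I=\frac1{|I|}\sum_{J\in\D_j}\langle A(\Id-Q_K)B(h_I\otimes h_J),h_I\otimes h_J\rangle .
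  \]
  Then $\limsup_{k\to\infty}\sum_{I\in\D_k}|I|t_I\lesssim2^{-j/2}$.
\end{lem}

\begin{proof}
  Suppose that the upper limit exceeds $\tau>0$. By Lemma~\ref{lem:khintchine}, $|t_I|\lesssim1$. So
  for infinitely many $k$, the intervals $I\in\D_k$ with $t_I>\tau/2$ have total length at least some
  fixed $c>0$. Choosing successively shorter intervals, of total length less than $c$, we find
  disjoint $I_1,I_2,\dots$ with $t_{I_i}>\tau/2$. For $J\in\D_j$ put
  \[
    e_{i,J}=|I_i|^{-1/p}h_{I_i}\otimes h_J,\quad
    g_{i,J}=|I_i|^{-1/p'}h_{I_i}\otimes h_J,\quad
    u_{i,J}=(\Id-Q_K)Be_{i,J}.
  \]
  Then $\sum_J\langle Au_{i,J},g_{i,J}\rangle>\tau/2$ for every $i$.

  \smallskip\noindent\textbf{Truncation.}
  As a function of $x$, each $Su_{i,J}$ is constant on the intervals of $\D_K$. Put
  $G_i(y)=\max_{x,J}Su_{i,J}(x,y)$. By~\eqref{eq:B}, the maximum of any $N$ of the $G_i$ has
  $L^1$-norm $\lesssim2^KN^{1/p}=o(N)$. It follows that $(G_i)$ is uniformly integrable, since
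  otherwise a subsequence would have integrals bounded below on disjoint sets.

  Let $L>0$. For $u=u_{i,J}$, with coefficient functions $u_{(k,l)}$, let $\chi_l(y)$ be the
  indicator of the condition
  \[
    \max_x\sum_k\sum_{l'\le l}u_{(k,l')}(x,y)^2\le L^2 .
  \]
  It is constant on the intervals of $\D_l$, so
  $\tilde u=\sum_{k,l}\chi_lu_{(k,l)}\,r_k\otimes r_l$ belongs to $Z$. Moreover,
  \[
    S\tilde u\le\min(L,Su),\qquad S(u-\tilde u)\le G_i\mathbf 1_{\{G_i>L\}}.
  \]
  By uniform integrability we can fix $L$ so that
  $\sum_J\langle A\tilde u_{i,J},g_{i,J}\rangle>\tau/4$ for all $i$. With $s_{i,J}=S\tilde u_{i,J}$,
  estimate~\eqref{eq:A} gives
  \begin{equation}\label{eq:trace}
    N\tau\lesssim N^{1/p'}\Big\|\Big(\sum_{i\le N}\sum_{J\in\D_j}s_{i,J}^2\Big)^{1/2}\Big\|_{p,1}.
  \end{equation}

  \smallskip\noindent\textbf{Random selection.}
  Choose $J(1),\dots,J(N)$ independently and uniformly in $\D_j$, and let
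  $Y=\sum_{i\le N}s_{i,J(i)}^2$. By~\eqref{eq:B}, every choice satisfies
  $\|\sqrt Y\|_{p,1}\lesssim2^{-j}N^{1/p}$. At each point of the square, independence and H\"older's
  inequality give
  \[
    \E Y^2\le(\E Y)^2+L^2\E Y,\qquad(\E Y)^3\le(\E\sqrt Y)^2\,\E Y^2 .
  \]
  Distinguishing whether $\E Y\ge L^2$, we get $\sqrt{\E Y}\le\sqrt2\,\E\sqrt Y+L$. Since
  $\E Y=2^{-j}\sum_{i,J}s_{i,J}^2$, inequality~\eqref{eq:trace} becomes
  \[
    N\tau\lesssim N^{1/p'}2^{j/2}\big(2^{-j}N^{1/p}+L\big).
  \]
  Dividing by $N$ and letting $N\to\infty$ gives $\tau\lesssim2^{-j/2}$.
\end{proof}

\subsection{The cone $Z_+$}

\begin{pro}\label{pro:plus}
  $Z\not\prec Z_+$.
\end{pro}

\begin{proof}
  Otherwise there are operators $A,B$ on $Z$ with $AB=\Id$ and $B(Z)\subset Z_+$. Fix $n$. Let $j_0$
  be large in terms of $n,p,\|A\|,\|B\|$, and put $\mathscr A=\D_{j_0}\cup\dots\cup\D_{j_0+n-1}$.

  \smallskip\noindent\textbf{Passing to limits.}
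  The sum $\sum_{I\in\D_k}|I|t_I$ in Lemma~\ref{lem:bounded} is the average over $\zeta\in\Xi_k$ of
  \[
    \sum_{J\in\D_j}\langle A(\Id-Q_K)B(\zeta\otimes h_J),\zeta\otimes h_J\rangle .
  \]
  Sum over $j_0\le j<j_0+n$ and apply the lemma with $K=m$. As $j_0$ is large, there are
  $\zeta_m\in\Xi$ of strictly increasing levels such that
  \[
    e_{J,m}=\zeta_m\otimes h_J,\qquad u_{J,m}=Q_mBe_{J,m}
  \]
  satisfy $\sum_{J\in\mathscr A}\langle Au_{J,m},e_{J,m}\rangle\ge3n/4$ for all $m$. The vector
  $u_{J,m}$ has only levels with $l\ge k\ge m$. Thus every step function on the square is admissible
  for it when $m$ is large. After passing to a subsequence,
  \[
    \mu_J(\phi)=\lim_m\langle A(\phi u_{J,m}),e_{J,m}\rangle
  \]
  exists for all such $\phi$, and $\sum_{J\in\mathscr A}\mu_J(1)\ge3n/4$.

  \smallskip\noindent\textbf{Limiting square functions.}
  We use a concavity argument in the manner of~\cite[Appendix]{DS}. Fix $J\in\mathscr A$. Let
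  $\mathscr K_b$ be the set of functions $(\sum_{m\ge b}c_m(Su_{J,m})^2)^{1/2}$, where $(c_m)$ are
  finitely supported convex weights. By~\eqref{eq:B}, applied to the vectors $\sqrt{c_m}\,e_{J,m}$,
  every $F\in\mathscr K_b$ satisfies $\|F\|_{p,1}\lesssim|J|$. The numbers
  $\sup_{F\in\mathscr K_b}\iint F$ decrease to a limit $\gamma$. Choose
  $F_b=F_{J,b}\in\mathscr K_b$ with $\iint F_b\to\gamma$. For $b\le b'$ we have pointwise, with
  $0/0=0$,
  \[
    \frac{(F_b-F_{b'})^2}{5(F_b+F_{b'})}
    \le\Big(\frac{F_b^2+F_{b'}^2}2\Big)^{1/2}-\frac{F_b+F_{b'}}2 .
  \]
  The first term on the right belongs to $\mathscr K_b$, so the integral of the right side tends to
  $0$ as $b\to\infty$. By the Cauchy--Schwarz inequality, $(F_{J,b})_b$ converges in $L^1([0,1)^2)$
  to some $\sigma_J$. Fatou's lemma gives $\|\sigma_J\|_{p,1}\lesssim|J|$.

  \smallskip\noindent\textbf{Domination of $\mu_J$.}
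  Fix $j$ with $j_0\le j<j_0+n$. For $J\in\D_j$, the functions
  \[
    v_{J,b}(x)=\int|F_{J,b}-\sigma_J|\dif y
  \]
  tend to $0$ in measure and satisfy $\|v_{J,b}\|_p\lesssim|J|$. By the Brezis--Lieb
  lemma~\cite{BL}, $\|h+v_{J,b}\|_p^p-\|v_{J,b}\|_p^p\to\|h\|_p^p$ for every $h\in L^p$. So we can
  successively choose arbitrarily large indices $b(J)$ with
  \[
    \Big\|\sum_{J\in\D_j}v_{J,b(J)}\Big\|_p\lesssim\Big(\sum_{J\in\D_j}|J|^p\Big)^{1/p}=2^{-j/p'} .
  \]
  Let $(c_{J,m})_m$ be the weights defining $F_{J,b(J)}$. The function
  $\sum_{J\in\D_j}\sum_m\sqrt{c_{J,m}}\,e_{J,m}$ has square function $1$, and hence dual norm at most
  $1$. Given step functions $\psi_J$ with $|\psi_J|\le1$, apply~\eqref{eq:A} to the vectors
  $\sqrt{c_{J,m}}\,\psi_Ju_{J,m}$ and $\sqrt{c_{J,m}}\,e_{J,m}$. Letting all $b(J)\to\infty$ gives
  \begin{equation}\label{eq:dom2}
    \Big|\sum_{J\in\D_j}\mu_J(\psi_J)\Big|
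    \lesssim\Big\|\Big(\sum_{J\in\D_j}\psi_J^2\sigma_J^2\Big)^{1/2}\Big\|_{p,1}+2^{-j/p'} .
  \end{equation}

  \smallskip\noindent\textbf{Conclusion.}
  Put $\sigma=\sum_{J\in\D_j}\sigma_J$, so that $\|\sigma\|_{p,1}\lesssim1$, and let
  $G_J=\{\sigma_J>\delta\sigma\}$. Then
  \[
    \sum_{J\in\D_j}\mathbf 1_{G_J}\le1/\delta,\qquad
    \Big(\sum_{J\in\D_j}\mathbf 1_{G_J^c}\sigma_J^2\Big)^{1/2}\le\sqrt\delta\,\sigma .
  \]
  Let $\phi_J$ be the conditional expectation of $\mathbf 1_{G_J}$ on a common, sufficiently fine
  partition into dyadic squares. By~\eqref{eq:dom2} and dominated convergence,
  \[
    \Big|\sum_{J\in\D_j}\mu_J(1-\phi_J)\Big|\lesssim\sqrt\delta+2^{-j_0/p'} .
  \]
  For a suitable $\delta>0$ independent of $n$, and for large $j_0$, the left side is at most $1/4$.
  Thus $\sum_{J\in\mathscr A}\mu_J(\phi_J)\ge n/2$.

  The collection $\mathscr A$ is the union of $R=2^{j_0}\ge R_0$ affine copies of $\mathscr T_n$, one
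  in each interval of $\D_{j_0}$. For large $m$, apply Lemma~\ref{lem:tree} to $u_{J,m}$, $e_{J,m}$
  and $\delta\phi_J$. The sum of the $e_{J,m}$ over one copy has norm $\sqrt n/R$, so~(a) holds with
  $\Gamma\lesssim\sqrt n$ by~\eqref{eq:B}. Hypothesis~(b) is~\eqref{eq:thin2}. Letting $m\to\infty$
  gives $\delta n/2\lesssim\sqrt n$, which is false for large $n$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\noindent
We now combine the results of Sections~\ref{sec:cones} and~\ref{sec:negative}. Fix a free
ultrafilter $\mathcal U$ on $\N$.

\subsection{Proof of Theorem~\ref{thm:sums}}
Let $X=(\sum_nX_n)_r$, where $X_n=H^\bp_n$ for all $n$ or $X_n=(H^\bp_n)^*$ for all $n$. Since
$X_n\prec_1X_N$ for $n\le N$, we have $(\sum X)_r\prec_1X$. It remains to compress a given operator
$T$ on $X$. Let $\eps>0$.

\smallskip\noindent\textbf{Case 1: $r<\infty$.}
Let $T_{MN}:X_N\to X_M$ be the blocks of $T$. Define a $\bp$-bounded form by
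\[
  \beta(f,g)=\lim_{N\to\mathcal U}\langle T_{NN}f,g\rangle
  \qquad\text{or}\qquad
  \beta(f,g)=\lim_{N\to\mathcal U}\langle f,T_{NN}g\rangle,
\]
according as $X_n$ is $H^\bp_n$ or its dual. Let $\lambda$ and $\xi$ be given by
Proposition~\ref{pro:reduction} with $\pi=\id$.

For $s\in\N_0$, the shift by $(s+tn)_{t=1}^d$ maps $H^\bp_n$ into $H^\bp_\id$. Let $B_{n,s}$ be this
map followed by $B_\xi$, and let $A_{n,s}:V^{\otimes d}\to H^\bp_n$ be its transpose. By
Lemma~\ref{lem:system}, both are contractions for either norm, and $A_{n,s}B_{n,s}=\Id$.
Proposition~\ref{pro:reduction} gives
\[
  \lim_{N\to\mathcal U}\|A_{n,s}T_{NN}B_{n,s}-\lambda\Id_{X_n}\|\le\eps\qquad\text{for all $n,s$}.
\]

We choose $s_n$ and $N_1<N_2<\cdots$ inductively so that $A_n=A_{n,s_n}$ and $B_n=B_{n,s_n}$ satisfy
$B_n(X_n)\subset X_{N_n}$ and
\begin{equation}\label{eq:blocks}
  \begin{gathered}
    \|A_nT_{N_nN_n}B_n-\lambda\Id\|\le2\eps,\\
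    \|A_mT_{N_mN_n}B_n\|+\|A_nT_{N_nN_m}B_m\|\le\eps4^{-n},\qquad m<n.
  \end{gathered}
\end{equation}
To see that this is possible, consider the matrix entries of $A_mT_{N_mN}B_{n,s}$ and
$A_{n,s}T_{NN_m}B_m$ in the Walsh bases. As $N\to\mathcal U$, they converge to numbers of the form
$\varphi(B_{n,s}w_\ba)$. Here $\varphi$ ranges over finitely many functionals on $V^{\otimes d}$
which do not depend on $s$ and satisfy $|\varphi(f)|\le c\|Sf\|_\infty$. For fixed $\ba$, the
functions $B_{n,s}w_\ba$ have distinct levels and square function $1$. As in
Lemma~\ref{lem:limits}(i), it follows that $\varphi(B_{n,s}w_\ba)\to0$ as $s\to\infty$. Choosing
first $s_n$ and then $N_n$ gives~\eqref{eq:blocks}.

Let $B:X\to X$ place $B_nx_n$ in coordinate $N_n$, with zeros elsewhere, and let
$Ax=(A_nx_{N_n})_n$. These are contractions with $AB=\Id$. Finitely supported vectors are dense in
$X$, so~\eqref{eq:blocks} yields $\|ATB-\lambda\Id\|\le3\eps$.

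\smallskip\noindent\textbf{Case 2: $r=\infty$.}
Here $X=Y^*$ with $Y=(\sum_nX_n^*)_1$. Take $M=\{m_1<m_2<\cdots\}$ from Lemma~\ref{lem:normal}. The
relations $X_n^*\prec_1X_{m_n}^*$ give contractions $A,B$ on $Y$ with $AB=\Id$ and $A=AP_M$. Then
$B^*TA^*$ is the adjoint of an operator on $Y$. Apply Case~1 to that operator and take adjoints.\qed

\subsection{Proof of Theorem~\ref{thm:many}}
By Theorem~\ref{thm:cone}, Lemma~\ref{lem:self} and~\eqref{eq:transfer}, it suffices to show
$H^\bp\prec H^\bp_\id$ in case~(i), which also gives the relation between the duals, and
$(H^\bp)^*\prec_1(H^\bp_\id)^*$ in case~(ii).

\smallskip\noindent\textbf{Proof of (i).}
We use Bourgain's vector-valued form of Stein's inequality~\cite{B2}; see
also~\cite[Section~4.2]{HNVW}. Together with Khintchine's inequality, it states the following. If
$\mathbf q\in(1,\infty)^m$ and $\E_k$ is the conditional expectation on $\D_k$ in the outermost
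variable, then
\begin{equation}\label{eq:stein}
  \Big\|\Big(\sum_i|\E_{k_i}f_i|^2\Big)^{1/2}\Big\|_{\mathbf q}
  \le C_{\mathbf q}\Big\|\Big(\sum_i|f_i|^2\Big)^{1/2}\Big\|_{\mathbf q}
\end{equation}
for all finite families of functions $f_i$ and integers $k_i\ge0$.

Let $\Delta=\{\bk:k_1\le\dots\le k_s\}$, and let $Y\subset H^\bp$ be the closed span of these levels.
Permutations of the first $s$ variables are isometries of $H^\bp$, so $H^\bp\prec Y^{s!}$. By
Lemma~\ref{lem:self}, it is enough to prove $Y\prec H^\bp_\id$. This is trivial if $s=d$. Otherwise
choose an injection $N:\Delta\to\N$ with $N(\bk)\ge\max_tk_t$, and put
$\nu(\bk)=(k_1,\dots,k_s,N(\bk),\dots,N(\bk))$. Define
\[
  Bf=\sum_{\bk\in\Delta}f_\bk r_{\nu(\bk)},\qquad
  Ag=\sum_{\bk\in\Delta}(\E_\bk g_{\nu(\bk)})r_\bk,
\]
where $\E_\bk$ is the conditional expectation on the boxes of level $\bk$. Then $B$ is an isometry
of $Y$ into $H^\bp_\id$, and $AB=\Id$. On $g_{\nu(\bk)}$, the operator $\E_\bk$ acts only in the
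variables $t>s$. For each such $t$, apply~\eqref{eq:stein} with $\mathbf q=(p_t,\dots,p_d)$, keeping
$x_1,\dots,x_{t-1}$ fixed. This shows that $A$ is bounded.

\smallskip\noindent\textbf{Proof of (ii).}
We adapt the weak$^*$ limit argument of Wojtaszczyk~\cite{Wo}. Choose $s\in\{1,2\}$ with $p_s=1$. Let
$\xi(n)$ be the shift by $(t-s+1)n$ in each variable $t>s$, and by $0$ in the other variables. Let
$D_n$ act in the variable $x_s$ by $h_I\mapsto2^nh_{I'}$, where $I'$ is the image of $I$ under the
increasing affine map of $[0,1)$ onto $J_n$. Since $p_s=1$, this is an isometry. Let $D_n^-$ be the
left inverse of $D_n$ which annihilates the Haar functions outside the range of $D_n$. With $P_n$
the basis projection onto $H^\bp_n$, put
\[
  \iota_n=D_nB_{\xi(n)}P_n,\qquad\kappa=\sum_{n\in\N}A_{\xi(n)}D_n^- .
\]
Every level in the range of $\iota_n$ satisfies $(t-s+1)n\le k_t\le(t-s+2)n$ for all $t$. Thus
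$\iota_n:H^\bp\to H^\bp_\id$ is a contraction. Also $\kappa\iota_n=P_n$.

Let $f\in V^{\otimes d}$, and keep $x_1$ fixed if $s=2$. By~\eqref{eq:pointwise}, the mixed norm of
$S(A_{\xi(n)}D_n^-f)$ in the variables $x_s,\dots,x_d$ is at most that of
$\mathbf 1_{J_n}(x_s)Sf$. Because $p_s=1$, the sum of the latter norms over $n$ is the corresponding
norm of $Sf$. Hence $\kappa$ defines a contraction $H^\bp_\id\to H^\bp$.

Define $\Theta:(H^\bp_\id)^*\to(H^\bp)^*$ by letting $\Theta g$ be the weak$^*$ limit of $\iota_n^*g$
along $\mathcal U$. Then $\|\Theta\|\le1$. Since $P_n\to\Id$ strongly, $\Theta\kappa^*=\Id$.\qed

\subsection{Proof of Theorem~\ref{thm:two}}
Assertions~(i) and~(iii) follow from Theorem~\ref{thm:many} with $d=2$.

For~(ii), let $Z=H^p(H^1)$ and let $\Cc_\pm$ be the basis projections onto $Z_\pm$. The range of
$\Cc=\Cc_+$ is $Z_+$, and its kernel is a complemented subspace of $Z_-$. By
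Propositions~\ref{pro:minus} and~\ref{pro:plus}, neither of them contains a complemented copy of
$Z$. So $Z$ is not primary, and its identity factors through neither $\Cc$ nor $\Id-\Cc$.

Following Dosev and Johnson~\cite{DJ}, let $\mathscr M_\pm$ be the set of operators on $Z$ through
which the identity of $Z_\pm$ does not factor. These sets do not contain $\Id_Z$ and are stable
under multiplication from either side. They are also closed under addition. Indeed, if
$A(T_1+T_2)B=\Id_{Z_\pm}$, then by Theorem~\ref{thm:cone} the identity of $Z_\pm$ factors through
$AT_1B$ or through $\Id-AT_1B=AT_2B$. Thus $\mathscr M_+$ and $\mathscr M_-$ are proper ideals.

If $Z_+\prec Z_-$, then $Z\prec Z_-\oplus Z_-\prec Z_-$ by Lemma~\ref{lem:self}, contrary to
Proposition~\ref{pro:minus}. In the same way, Proposition~\ref{pro:plus} gives $Z_-\not\prec Z_+$.
Hence $\Cc_-\in\mathscr M_+\setminus\mathscr M_-$ and $\Cc_+\in\mathscr M_-\setminus\mathscr M_+$.
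Finally, an ideal contained in neither $\mathscr M_+$ nor $\mathscr M_-$ contains both $\Cc_+$ and
$\Cc_-$, and therefore contains $\Cc_++\Cc_--\Cc_+\Cc_-=\Id_Z$. So $\mathscr M_+$ and $\mathscr M_-$
are precisely the maximal ideals.\qed

\begin{thebibliography}{99}

\bibitem{AA}
A.~Acuaviva and P.~Acuaviva.
\newblock Mathematical discovery in the wild: AI-guided proofs in Banach space theory.
\newblock arXiv:2607.17388, 2026.

\bibitem{AK}
A.~Acuaviva and T.~Kania.
\newblock Primariness and the primary factorisation property.
\newblock arXiv:2605.21711, 2026.

\bibitem{B1}
J.~Bourgain.
\newblock The nonisomorphism of $H^1$-spaces in one and several variables.
\newblock {\em J. Funct. Anal.}, 46:45--57, 1982.

\bibitem{B2}
J.~Bourgain.
\newblock Vector-valued singular integrals and the $H^1$-BMO duality.
\newblock In {\em Probability theory and harmonic analysis (Cleveland, Ohio, 1983)}, pages 1--19.
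Dekker, New York, 1986.

\bibitem{BL}
H.~Brezis and E.~Lieb.
\newblock A relation between pointwise convergence of functions and convergence of functionals.
\newblock {\em Proc. Amer. Math. Soc.}, 88:486--490, 1983.

\bibitem{Cap}
M.~Capon.
\newblock Primarit\'e de $L^p(L^r)$, $1<p,r<\infty$.
\newblock {\em Israel J. Math.}, 42:87--98, 1982.

\bibitem{DS}
F.~Delbaen and W.~Schachermayer.
\newblock A general version of the fundamental theorem of asset pricing.
\newblock {\em Math. Ann.}, 300:463--520, 1994.

\bibitem{DJ}
D.~Dosev and W.~B. Johnson.
\newblock Commutators on $\ell_\infty$.
\newblock {\em Bull. Lond. Math. Soc.}, 42:155--169, 2010.

\bibitem{HNVW}
T.~Hyt\"onen, J.~van Neerven, M.~Veraar, and L.~Weis.
\newblock {\em Analysis in Banach spaces. Vol.~I}.
\newblock Springer, Cham, 2016.

\bibitem{LLM}
N.~J. Laustsen, R.~Lechner, and P.~F.~X. M\"uller.
\newblock Factorization of the identity through operators with large diagonal.
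\newblock {\em J. Funct. Anal.}, 275, 2018. arXiv:1509.03141.

\bibitem{L}
R.~Lechner.
\newblock Factorization in mixed norm Hardy and BMO spaces.
\newblock {\em Studia Math.}, 242, 2018. arXiv:1610.01506.

\bibitem{L2}
R.~Lechner.
\newblock Dimension dependence of factorization problems: Hardy spaces and $SL_n^\infty$.
\newblock arXiv:1802.02857, 2018.

\bibitem{LMMS1}
R.~Lechner, P.~Motakis, P.~F.~X. M\"uller, and Th.~Schlumprecht.
\newblock The space $L_1(L_p)$ is primary for $1<p<\infty$.
\newblock {\em Forum Math. Sigma}, 10, 2022. arXiv:2102.10088.

\bibitem{LMMS}
R.~Lechner, P.~Motakis, P.~F.~X. M\"uller, and Th.~Schlumprecht.
\newblock Multipliers on bi-parameter Haar system Hardy spaces.
\newblock {\em Math. Ann.}, 2024. arXiv:2310.13089.

\bibitem{LM}
R.~Lechner and P.~F.~X. M\"uller.
\newblock Localization and projections on bi-parameter BMO.
\newblock {\em Q. J. Math.}, 66:1069--1101, 2015.

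\bibitem{Mu}
P.~F.~X. M\"uller.
\newblock Orthogonal projections on martingale $H^1$ spaces of two parameters.
\newblock {\em Illinois J. Math.}, 38:554--573, 1994.

\bibitem{Sp}
T.~Speckhofer.
\newblock Dimension dependence of factorization problems: Haar system Hardy spaces.
\newblock arXiv:2407.05187, 2024.

\bibitem{Wh}
R.~Whitley.
\newblock Projecting $m$ onto $c_0$.
\newblock {\em Amer. Math. Monthly}, 73:285--286, 1966.

\bibitem{Wo}
P.~Wojtaszczyk.
\newblock On projections in spaces of bounded analytic functions with applications.
\newblock {\em Studia Math.}, 65:147--173, 1979.

\end{thebibliography}

\end{document}
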